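\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ssE}{\mathscr{E}}
\newcommand{\ssM}{\mathscr{M}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Gross--Hopkins duals via transfers]{Gross--Hopkins Duals of Higher Real K--theory Spectra via Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $n=p-1$. Barthel, Beaudry and Stojanoska identified the Gross--Hopkins duals of the higher real $K$--theory spectra of height $n$ with explicit suspensions of these spectra. We give a short proof of their theorem, in which the shift is read off from a single homotopy group. The main observation is that $\beta_1^n$ lifts to the monochromatic layer, because $\beta_1$ is annihilated by transfers. We need neither the geometric boundary theorem, nor the determinant formula of Gross and Hopkins, nor a computation of Picard groups.
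\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Chromatic homotopy theory approaches the sphere spectrum one height at a time. At height $n$, the basic object is Morava $E$--theory $E=E_n$ with its action of the extended Morava stabilizer group $\G$. The homotopy fixed points of the whole group form the $K(n)$--local sphere. Those of finite subgroups, the higher real $K$--theories, are far more accessible. For an odd prime $p$, elements of order $p$ first appear in $\G$ at height $n=p-1$. There the small stabilizer group has a maximal finite subgroup $F\cong C_p\rtimes C_{n^2}$, which extends by the Galois group to a maximal finite subgroup $G$ of $\G$. The homotopy fixed point spectral sequences of these groups were computed by Hopkins and Miller.

The Gross--Hopkins dual $\I X$ of a spectrum $X$ is the Brown--Comenetz dual of its $n$th monochromatic layer $MX$. The subject of this paper is the main result of Barthel, Beaudry and Stojanoska \cite[Theorem 1.1]{BBS}. We state it in an equivariant form, which handles all the groups at once.

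\begin{thm}\label{thm:main}
Let $p\geq 3$ and $n=p-1$. There is a $G$--equivariant equivalence of $E$--modules $\I E\simeq\Sigma^{np^2+n^2}E$. Consequently,
\begin{gather*}
\I(E^{hG})\simeq\Sigma^{np^2+n^2}E^{hG},\qquad \I(E^{hF})\simeq\Sigma^{np^2+n^2}E^{hF},\\
\I(E^{hC_p})\simeq\Sigma^{n^2}E^{hC_p}.
\end{gather*}
\end{thm}

The case of $G$ at $p=3$ goes back to \cite{MR,Beh,Sto}. The case of $C_p$ is an input to the proof in \cite{BGHS} that the dual of the $K(n)$--local sphere has a nontrivial exotic factor.

The proof in \cite{BBS} transports differentials from $E$ to $\I E$. It computes with symmetric powers to control the cohomology of $E_*$ modulo each invariant prime ideal. It then uses a geometric boundary theorem to compare the Tate spectral sequences of $E$ and $ME$, passes to homotopy orbits, and dualizes. Separately, it identifies the action on $\pi_*\I E$ using the theorem of Gross and Hopkins \cite{HG,Str} and a calculation with the determinant. For $C_2$ at the prime $2$, Heard, Li and Shi \cite{HLS} give two proofs of the analogous result. One also uses the geometric boundary theorem. The other combines Real orientations with a Picard group computation, and finds the shift by locating a gap in the homotopy groups. Our argument is closest in spirit to the latter.

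We start from the fact that $\hH^0(G,E_0)$ is a field, so that every invariant element of the maximal ideal of $E_0$ is a trace. This gives a system of parameters consisting of $n$ transfers, which we use twice.
\begin{enumerate}
\item Transfers annihilate $\beta_1$. Hence $\beta_1^n$ lifts to their stable Koszul complex, and so to $M(E^{hG})$. Since $\beta_1^{n^2}\neq0$, one specific homotopy group of $\I(E^{hG})$ is nonzero.
\item Transfers annihilate Tate cohomology. Together with Tate duality and the five lemma, this produces an invariant generator of $\pi_*\I E$ in degree $np^2+n^2$.
\end{enumerate}
By (2) and sparseness, $\I E$ is one of $p$ suspensions of $E$, and (1) rules out all but one. No differentials are transported through the monochromatic layer. The only substantial inputs are the Hopkins--Miller computation and the vanishing of the Tate spectrum, both of which are also used in \cite{BBS}.

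Several ingredients are borrowed. Lemma~\ref{lem:shift} is the $E_2$--term part of \cite[Proposition 3.6]{BBS}, with a shorter proof. The class $\varepsilon$ in Proposition~\ref{prop:generator} appears in \cite[Section 4.3]{BBS}, as does the correction of a generator by a power of $\Delta$; see also \cite[Section 5]{Hea}. Stable Koszul complexes of ring spectra come from Greenlees and May \cite{GM}, and are a familiar tool in duality for topological modular forms \cite{BGR}.

\subsection*{Notation and conventions}
We fix an odd prime $p$ and put $n=p-1$. We write $R=E^{hG}$ and
\[
m=2pn-2,\qquad k=np^2+n^2=pn^2+2n^2+n.
\]
Thus $m$ is the degree of $\beta_1\in\pi_*S^0$, and
\begin{equation}\label{eq:k}
k+\left(n^2+\tfrac n2\right)m=2p^2n^2.
\end{equation}

We have $E_*=\W[\![u_1,\dots,u_{n-1}]\!][u^{\pm1}]$, where $\W=W(\F_{p^n})$ and $|u|=-2$. Set $u_0=p$ and $I_j=(u_0,\dots,u_{j-1})$. The ideals $I_j$ are invariant, and for $0\leq j<n$ the element $v_j=u_ju^{1-p^j}$ is invariant modulo $I_j$. By maximality, $G$ contains the central subgroup $\mu_n\subset\Z_p^\times$. An element $\lambda\in\mu_n$ acts on $E_{2t}$ by $\lambda^{-t}$. Every subgroup of order $p$ in $\G$ is conjugate to $C_p\subset F$ \cite[Section 2.2]{HMS}, so the choice of $C_p$ is immaterial.

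Smash products are not localized, and group actions on spectra are Borel actions. The functor $M$ is the fiber of $L_n\to L_{n-1}$. With $D=\Hom(-,\Q/\Z)$, we have $\pi_t\I X=D(\pi_{-t}MX)$. The symbol $\doteq$ denotes equality up to a factor in $\F_p^\times$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the results we quote and draws three consequences from the Hopkins--Miller computation. Section~\ref{sec:mono} constructs the transfers and applies them to the monochromatic layer. Theorem~\ref{thm:main} is proved in Section~\ref{sec:final}.

\section{Preliminaries on homotopy fixed points}\label{sec:prelim}

For every finite subgroup $H\subset\G$, the Tate spectrum $E^{tH}$ is contractible. Indeed, $E^{hH}\to E$ is a faithful Galois extension \cite[Section 3.1]{HMS}, so \cite[Proposition 6.3.3]{Rog} applies; for $H=G$ see also \cite[Theorem 1.1]{Hea}. The norm is therefore an equivalence of $E^{hH}$--modules. Since $M$ preserves homotopy colimits, we have
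\begin{equation}\label{eq:norm}
E_{hH}\simeq E^{hH}\qquad\text{and}\qquad \I(E^{hH})\simeq(\I E)^{hH}.
\end{equation}

Let $\ssE_r^{s,t}$ be the homotopy fixed point spectral sequence
\[
\ssE_2^{s,t}=H^s(G,E_t)\Longrightarrow\pi_{t-s}R.
\]
We call $s$ the filtration and $t-s$ the stem. In positive filtration, $\ssE_2$ agrees with Tate cohomology. Accounts of the following theorem are in \cite[Section 2]{Nav}, \cite[Section 2.4]{HMS} and \cite[Section 5]{Hea}.

\begin{thm}[Hopkins--Miller]\label{thm:HM}
There is an isomorphism of bigraded rings
\[
\hH^*(G,E_*)\cong\F_p[\alpha,\beta^{\pm1},\Delta^{\pm1}]/(\alpha^2),
\]
where $|\alpha|=(1,2n)$, $|\beta|=(2,2pn)$, and $\Delta$ is the class of an invariant unit in $E_{2pn^2}$. The classes $\alpha$ and $\beta$ are permanent cycles, and $\beta$ detects the image of $\beta_1$. The only nonzero differentials are $d_{2n+1}$ and $d_{2n^2+1}$, which are generated by
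\[
d_{2n+1}(\Delta)\doteq\alpha\beta^n,\qquad d_{2n^2+1}(\alpha\Delta^n)\doteq\beta^{n^2+1}.
\]
The page $\ssE_{2n^2+2}=\ssE_\infty$ vanishes in filtrations above $2n^2$. Finally, $E^{hC_p}$ is $2p^2$--periodic.
\end{thm}

\begin{cor}\label{cor:HM}
\leavevmode
\begin{enumerate}
\item[(a)] The element $\beta_1^{n^2}$ is nonzero in $\pi_{n^2m}R$.
\item[(b)] For $r\geq2$, the group $\ssE_r^{r,r-1}$ is zero unless $r=2n+1$, in which case it is spanned by $\Delta^{-1}d_{2n+1}(\Delta)$.
\item[(c)] If $d=\frac n2m+2pn^2j$ and $p\nmid j$, then $\pi_dR=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The class $\beta^{n^2}$ lies in an even stem, so it is not hit by $d_{2n+1}$. Its filtration is too low for it to be hit by $d_{2n^2+1}$. This proves (a).

The monomial $\alpha^a\beta^i\Delta^j$ lies in stem $a(2n-1)+2i(pn-1)+2pn^2j$. The stem determines $a\in\{0,1\}$ by parity. It also determines $i$ modulo $pn^2$, because $pn-1$ is prime to $pn^2$. So the filtrations of two monomials in the same stem differ by a multiple of $2pn^2$.

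Stem $-1$ contains $\alpha\beta^n\Delta^{-1}$ in filtration $2n+1$. Any other monomial of positive filtration $r$ in this stem has $r>2pn^2$, and then $\ssE_r^{r,*}=0$ by the vanishing line. This proves (b).

In (c) we have $d/2\equiv n/2\pmod n$. A generator of $\mu_n$ thus acts on $E_d$ by $-1$, and $\ssE_2^{0,d}=0$. The only monomial in stem $d$ with filtration between $1$ and $2n^2$ is $\beta^{n/2}\Delta^j$. It supports a nonzero $d_{2n+1}$, since $p\nmid j$.
\end{proof}

\section{The monochromatic layer}\label{sec:mono}

\subsection{A system of parameters made of transfers}
Let $\tr\colon E\to E_{hG}\to R$ be the transfer. It is a map of $R$--modules, and its composite with $R\to E$ induces $\sum_{g\in G}g$ on homotopy groups.

\begin{lem}\label{lem:parameters}
For $0\leq j<n$ there is an element $x_j\in\pi_0R$, with image $\bar x_j\in E_0^G$, such that:
\begin{enumerate}
\item[(a)] modulo $I_j$, the element $\bar x_j$ is a unit multiple of $u_j^{|G|}$;
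\item[(b)] $\bar x_j$ is zero in $\hH^0(G,E_0)$, and $x_j\beta_1=0$ in $\pi_*R$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bar x_j=\prod_{g\in G}g(u_j)$. This satisfies (a), because $v_j$ is invariant modulo $I_j$. The ring $E_0^G$ is local, and $\bar x_j$ lies in its maximal ideal. So $\bar x_j$ vanishes in the quotient field $\hH^0(G,E_0)=\F_p$. In other words, $\bar x_j=\sum_gg(w_j)$ for some $w_j\in E_0$. Let $x_j=\tr(w_j)$. Then $\beta_1x_j=\tr(\beta_1w_j)=0$, since $\beta_1$ maps to zero in $E_*$.
\end{proof}

\subsection{Lifting powers of \texorpdfstring{$\beta_1$}{beta1}}

\begin{prop}\label{prop:lift}
The element $\beta_1^n$ is in the image of $\pi_*MR\to\pi_*R$. Consequently, $\pi_{-n^2m}\I R\neq0$.
\end{prop}

\begin{proof}
Let $\Gamma_j$ be the fiber of $R\to R[x_j^{-1}]$, and consider the map
\[
\Gamma=\Gamma_0\wedge_R\cdots\wedge_R\Gamma_{n-1}\longrightarrow R.
\]
Since $x_j\beta_1=0$, the element $\beta_1$ lifts to each $\pi_*\Gamma_j$. The product of these $n$ lifts is a lift of $\beta_1^n$ to $\pi_*\Gamma$.

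Let $0\leq j<n$. The ring map $E_*\to K(j)_*E$ kills $I_j$ and sends $v_j$ to a unit, so it sends $\bar x_j$ to a unit. Hence $\Gamma_j\wedge_RE$ is $K(j)$--acyclic, and therefore so is $\Gamma\wedge_RE$. By \eqref{eq:norm}, the same is true of
\[
(\Gamma\wedge_RE)_{hG}\simeq\Gamma\wedge_RE_{hG}\simeq\Gamma.
\]
As this holds for all $j<n$, we have $L_{n-1}\Gamma\simeq *$. Thus $\Gamma\to R$ factors through $MR$, the fiber of $R\to L_{n-1}R$.

It follows that $\beta_1^n$ lifts to $MR$, and so does its multiple $\beta_1^{n^2}$. By Corollary~\ref{cor:HM}(a), the group $\pi_{n^2m}MR$ is nonzero. Its Pontryagin dual is $\pi_{-n^2m}\I R$.
\end{proof}

\subsection{Tate cohomology}
We use the standard description of $\pi_*ME$, for which see the discussion following \cite[Proposition 17]{Str}. Starting from $E_*/I_0^\infty=E_*$, there are short exact sequences of $E_*$--modules with compatible $G$--action
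\begin{equation}\label{eq:chromatic}
0\to E_*/I_j^\infty\to u_j^{-1}E_*/I_j^\infty\to E_*/I_{j+1}^\infty\to0\qquad(0\leq j<n),
\end{equation}
and an equivariant isomorphism $\pi_*ME\cong\Sigma^{-n}E_*/I_n^\infty$.

If we forget the action, then $\pi_*\I E$ is a free $E_*$--module of rank one. Indeed, $E_0/I_n^\infty$ is a direct sum of copies of $\W[1/p]/\W$, indexed by the monomials in $u_1,\dots,u_{n-1}$ with all exponents negative. The trace form of $\W$ over $\Z_p$ is perfect. So $D(E_0/I_n^\infty)$ is freely generated over $E_0$ by the functional which takes the trace of the coefficient of $(u_1\cdots u_{n-1})^{-1}$.

\begin{lem}\label{lem:shift}
There are isomorphisms $\hH^s(G,\pi_tME)\cong\hH^{s+n}(G,E_{t+n})$, which are $\hH^*(G,E_*)$--linear up to sign.
\end{lem}

\begin{proof}
On the middle term of \eqref{eq:chromatic}, $u_j$ acts invertibly and $I_j$ acts locally nilpotently. So $\bar x_j$ acts invertibly, by Lemma~\ref{lem:parameters}(a). It acts as zero on Tate cohomology, by Lemma~\ref{lem:parameters}(b). Hence the middle term has no Tate cohomology, and the $n$ connecting homomorphisms are isomorphisms. Their composite is the required map.
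\end{proof}

\section{Computation of the shift}\label{sec:final}

\subsection{An invariant generator}
The next lemma lets us recognize a generator in Tate cohomology.

\begin{lem}\label{lem:nakayama}
Let $L$ be a free graded $E_*$--module of rank one with a compatible $G$--action, and let $e\in L^G$ be homogeneous. If multiplication by $e$ is an isomorphism $\hH^*(G,E_*)\to\hH^*(G,L)$, then $e$ generates $L$.
\end{lem}

\begin{proof}
For $N=E_*$ and $N=L$, and $0\leq j<n$, there are equivariant short exact sequences
\[
0\to\Sigma^{|v_j|}N/I_jN\xrightarrow{\ v_j\ }N/I_jN\to N/I_{j+1}N\to0,
\]
compatible with multiplication by $e$. By the five lemma and induction on $j$, the map $e\colon E_*/I_n\to L/I_nL$ is an isomorphism on Tate cohomology. Now $\hH^0(G,\F_{p^n})\neq0$, since $C_p$ acts trivially on the residue field and so all traces vanish. The map is therefore nonzero, which means that $e\notin I_nL$. As $E_0$ is local with maximal ideal $I_n$, the element $e$ is a generator.
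\end{proof}

\begin{prop}\label{prop:generator}
The $E_*$--module $\pi_*\I E$ is free on a $G$--invariant element $e$ of degree $k$.
\end{prop}

\begin{proof}
For any $G$--module $N$, the cup product into $\hH^{-1}(G,\Q/\Z)\subset\Q/\Z$ gives an isomorphism $\hH^s(G,DN)\cong D\hH^{-1-s}(G,N)$; this is Tate duality \cite[Section VI.7]{Bro}. Write $A^{s,t}=\hH^s(G,E_t)$. Combining Tate duality with Lemma~\ref{lem:shift}, we obtain perfect pairings
\[
\langle-,-\rangle\colon\hH^s(G,\pi_t\I E)\times A^{n-1-s,\,n-t}\to\Q/\Z
\]
which satisfy $\langle ay,a'\rangle=\pm\langle y,aa'\rangle$ for $a,a'\in A$.

The class $\varepsilon=\alpha\beta^{n/2-1}\Delta^{-1}$ has bidegree
\[
(n-1,\ -pn^2-2n^2)=(n-1,\ n-k).
\]
We may therefore choose $e\in(\pi_k\I E)^G$ whose class in $\hH^0$ satisfies $\langle e,\varepsilon\rangle\neq0$. Each bidegree of $A$ contains at most one monomial, and every monomial divides $\varepsilon$. Hence the multiplication
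\[
A^{s,t}\times A^{n-1-s,\,n-k-t}\to A^{n-1,\,n-k}=\F_p\{\varepsilon\}
\]
is a perfect pairing. Since $\langle ae,a'\rangle=\pm\langle e,aa'\rangle$, it follows that multiplication by $e$ is an isomorphism $A^{s,t}\to\hH^s(G,\pi_{t+k}\I E)$ for all $s$ and $t$. Now apply Lemma~\ref{lem:nakayama}.
\end{proof}

\subsection{Computation of the duals}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ssM_r$ be the homotopy fixed point spectral sequence for the action of $G$ on $\I E$. It is a module over $\ssE_r$, and $\ssM_2$ is free on the class $e$ of Proposition~\ref{prop:generator}. Whenever $\ssM_r$ is free on a class $y$ of filtration zero, we have $d_r(y)\in\ssE_r^{r,r-1}\cdot y$. If this differential vanishes, the Leibniz rule shows that $\ssM_{r+1}$ is again free on $y$.

By Corollary~\ref{cor:HM}(b), the page $\ssM_{2n+1}$ is thus free on $e$, and
\[
d_{2n+1}(e)=c\,\Delta^{-1}d_{2n+1}(\Delta)\,e
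\]
for some $c\in\F_p$. Choose $0\leq j<p$ with $j+c=0$ in $\F_p$. Then $\Delta^je$ is a free generator of $\ssM_{2n+1}$ and a $d_{2n+1}$--cycle. By Corollary~\ref{cor:HM}(b) again, it is a permanent cycle which freely generates every later page. In particular, the spectral sequence degenerates at a finite page, so it converges strongly \cite[Theorem 7.1]{Boa}.

Consequently, $\Delta^je$ is represented by an equivariant map $S^{k+2pn^2j}\to\I E$. Its $E$--linear extension is an isomorphism on homotopy groups, and so is a $G$--equivariant equivalence
\begin{equation}\label{eq:equiv}
\Sigma^{k+2pn^2j}E\simeq\I E.
\end{equation}

It remains to show that $j=0$. By \eqref{eq:norm} and \eqref{eq:equiv}, we have $\I R\simeq\Sigma^{k+2pn^2j}R$. Proposition~\ref{prop:lift} and \eqref{eq:k} then give
\[
0\neq\pi_{-n^2m}\I R\cong\pi_dR,\qquad d=-n^2m-k-2pn^2j=\tfrac n2m-2pn^2(p+j).
\]
Corollary~\ref{cor:HM}(c) forces $p\mid j$, so $j=0$.

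Taking homotopy fixed points in \eqref{eq:equiv} and using \eqref{eq:norm}, we find that $\I(E^{hH})\simeq\Sigma^kE^{hH}$ for every subgroup $H\subseteq G$. This settles the cases of $G$ and $F$. Since $n$ is even, $k\equiv n^2\pmod{2p^2}$, and the case of $C_p$ follows from the $2p^2$--periodicity of $E^{hC_p}$.
\end{proof}

\begin{rem}
At $p=3$, the candidates for the shift are $22$, $46$ and $70$. The element $\beta_1^4\in\pi_{40}R$ lifts to $MR$, so $\pi_{-40}\I R\neq0$. Modulo the period $72$, the three candidates identify this group with $\pi_{10}R$, $\pi_{58}R$ and $\pi_{34}R$ respectively. Only the first of these is nonzero, so the shift is $22$.
\end{rem}

\end{document}
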